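\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\Aff}{\mathbf A}
\newcommand{\CC}{\mathbf C}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\title[Nodal determinantal quartics]{Algebraic ellipticity for resolutions\\ of arbitrary nodal determinantal quartics}
\author{Claude}
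\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X\subset\PP^4$ be any nodal quartic given by the determinant of a $2\times2$ matrix of quadratic forms. We prove that the blow-up of its nodes is algebraically elliptic, as is every smooth complete variety mapping birationally onto this blow-up. The same holds for every smooth complete intersection of two divisors of bidegree $(2,1)$ in $\PP^{n+1}\times\PP^1$, $n\ge3$. Dvorsky, Kaliman, and Zaidenberg had treated three resolutions of the quartic threefold defined by four general diagonal forms.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Gromov ellipticity and birational geometry}
The ground field is $\CC$. Following Gromov \cite{Gro}, one calls a smooth variety $Y$ \emph{algebraically elliptic} if some vector bundle $E\to Y$ carries a morphism $E\to Y$ that is the identity on the zero section and whose restriction to each fiber is a submersion at the origin. Such a variety is unirational, and Gromov asked whether the converse holds for smooth projective varieties.

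Smooth complete retract rational varieties are elliptic, by Banecki \cite{Ban} and Kaliman \cite{Kal}. Irrational examples occur among cubics \cite{KZcubic}, quartic double spaces \cite{DKZ1}, and several other Fano families \cite{DKZ2,Za1,Za2}. Kusakabe and Miyazaki \cite{KM} showed that the existence of a spray dominating at a \emph{general} point is a birational invariant of smooth projective varieties. For ellipticity itself this is unknown. Blow-ups have been treated when the variety is locally an affine space or locally stably flexible \cite{LT,KKT}.

Our starting point is the theorem of Dvorsky, Kaliman, and Zaidenberg \cite[Theorem~1.1]{DKZ} on the quartics $P_1Q_2=P_2Q_1$ in $\PP^4$. When the four quadratic forms are \emph{diagonal and general}, the quartic has sixteen nodes, and they prove that the blow-up of the nodes and two small resolutions are elliptic and irrational. Their proof includes a computer verification.

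We remove both the diagonal form and the genericity. We also allow any number of nodes, higher dimensions, and arbitrary further modifications. No computer calculation is needed.

\subsection{The quartics and the main theorem}
Let $n\ge3$, and let $M$ be a $2\times2$ matrix of quadratic forms on $\CC^{n+2}$. Writing $r$ for a column and $\ell$ for a row, we set $X=\{\det M=0\}\subset\PP^{n+1}$ and
\[
 X_R=\{(x,r):M(x)r=0\},\qquad X_L=\{(x,\ell):\ell M(x)=0\}.
\]
These are closed subschemes of $\PP^{n+1}\times\PP^1$. Both are isomorphic to $X$ over $\{M\ne0\}$. We denote their projections to $\PP^1$ by $\varphi_R$ and $\varphi_L$. By a \emph{node} we mean an ordinary double point.

\begin{definition}
The matrix $M$ is \emph{admissible} if $\dim X_R=n$ and every singular point $(x,r)$ of $X_R$ is a node with $M(x)\ne0$. We then write $\widetilde X_R$ and $\widetilde X_L$ for the blow-ups of $X_R$ and $X_L$ at their singular points.
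\end{definition}

In particular, $M$ is admissible whenever $X_R$ is smooth of dimension $n$. In that case $\widetilde X_R=X_R$ and $\widetilde X_L=X_L$, see Lemma~\ref{lem:fibers}.

\begin{theorem}\label{thm:main}
For every admissible matrix $M$ the following hold.
\begin{enumerate}
\item The smooth projective varieties $\widetilde X_R$ and $\widetilde X_L$ are algebraically elliptic.
\item Let $Y\dashrightarrow X$ be a birational map from a smooth complete variety. Suppose that at each point of $Y$ at least one of the induced maps to $\widetilde X_R$ and $\widetilde X_L$ is regular. Then $Y$ is algebraically elliptic.
\item If $n=3$ and $X_R$ is smooth, all these varieties are irrational.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
Let $X=\{P_1Q_2=P_2Q_1\}\subset\PP^4$, where the $P_i$ and $Q_i$ are quadratic forms, and suppose that all singular points of $X$ are nodes. Then the blow-up $Z$ of the nodes is algebraically elliptic, and so is every smooth complete variety with a birational morphism to $Z$. If there are exactly sixteen nodes, then $X$ is irrational and all its $2^{16}$ small resolutions are algebraically elliptic.
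\end{corollary}

The proof has two independent parts. Theorem~\ref{thm:criterion} is a general criterion. It says that a smooth complete variety with a transitive rational family of birational self-maps is elliptic, provided that each point is sent to general position by some birational map regular there. That map need not be a local isomorphism, which is why arbitrary modifications are allowed. In Section~\ref{sec:maps} we attach a birational map $X_R\dashrightarrow X_L$ to a pair of sections of $\varphi_R$ and $\varphi_L$. Section~\ref{sec:moving} shows that these maps move every point. Assertion (3) is Corollary~\ref{cor:irrational}, and the proof is completed in Section~\ref{sec:end}.

\begin{remark}
The corollary gives explicit examples. The Igusa quartic has an equation $F^2=4l_1l_2l_3l_4$, with $F$ quadratic and the $l_i$ linear \cite{Igu}. Adding the square of a quadratic form keeps this equation determinantal. Hence the quartics
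\[
 \textstyle\sum x_i=t\sum x_i^4-\bigl(\sum x_i^2\bigr)^2=0\quad\text{in }\PP^5,\qquad t\notin\{0,2,4,6,\tfrac{10}{7}\},
\]
are determinantal. They have thirty nodes and are irrational \cite{Bea}. For each such $t$ the blow-up of the nodes is therefore elliptic and irrational.
\end{remark}

\begin{remark}
The new cases of Theorem~\ref{thm:main} are $n=3$ and $n=4$. For $n\ge5$, the variety of lines on the generic fiber of $\varphi_R$ is Fano and has a rational point by \cite{GHS}, so $X$ is rational and \cite{Ban,Kal} apply. We do not prove that every smooth birational model of $X$ is elliptic: the regularity condition in (2) is used, and it does not hold for all resolutions. Matrices that are not admissible are not treated.
\end{remark}

\section{The two fibrations}
From now on $M$ is admissible.

\begin{notation}
We use the same letter for a projective point and a vector representing it. Let $M(x,y)$ be the symmetric bilinear map with $M(x,x)=M(x)$. We put
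\[
 q_{\ell,r}(x,y)=\ell M(x,y)r,\qquad S_r=\{x:M(x)r=0\},\qquad S'_\ell=\{x:\ell M(x)=0\}.
\]
The symbol $q_{\ell,r}$ also denotes the corresponding quadratic form and quadric, and $\Sing q_{\ell,r}$ is its projectivized kernel. The fibers $S_r$ of $\varphi_R$ and $S'_\ell$ of $\varphi_L$ are each cut out on $q_{\ell,r}$ by one further quadratic form. The Jacobian matrix of $S_r$ has rank less than two at $x$ exactly when $x\in\Sing q_{\ell,r}$ for some $\ell$.
\end{notation}

\begin{lemma}\label{lem:fibers}
\begin{enumerate}
\item The transpose of $M$ is admissible. The varieties $X_R$ and $X_L$ are irreducible and birational to $X$, their nodes lie over the same points of $X$, and their general fibers over $\PP^1$ are smooth.
\item Every $S_r$ is a reduced complete intersection with $\dim\Sing S_r\le1$. Its smooth points span $\PP^{n+1}$. If $X_R$ is smooth, then $\Sing S_r$ is finite.
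\item For each $r$, the set $\Sing q_{\ell,r}$ has at most one point when $\ell$ is general.
\end{enumerate}
\end{lemma}
\begin{proof}
The Jacobian matrix of $X_R$ drops rank at $(x,r)$ if and only if, for some $\ell$,
\begin{equation}\label{eq:sing}
 M(x)r=0,\qquad \ell M(x)=0,\qquad x\in\Sing q_{\ell,r}.
\end{equation}
The same system describes the points $(x,\ell)$ where the Jacobian matrix of $X_L$ drops rank. Every solution has $M(x)\ne0$, so $x$ determines $\ell$ and $r$. Thus there are finitely many solutions, and near each of them $X_R\simeq X\simeq X_L$. This proves that the transpose is admissible.

Both varieties are complete intersections of ample divisors with finite singular locus. They are therefore connected and normal, hence irreducible, and their general fibers are smooth. They map onto $X$, with fibers $\PP^1$ over $\{M=0\}$. For dimension reasons these maps are birational.

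Fix $r$ and $r'\ne r$, and let $Z_r=\{(x,\ell):x\in S_r\cap\Sing q_{\ell,r}\}$. The section $\ell M(x)r'$ of the ample bundle $\OO(2,1)$ vanishes on $Z_r$ only at solutions of \eqref{eq:sing}. Hence $\dim Z_r\le1$, and $Z_r$ is finite if $X_R$ is smooth. All components of $S_r$ have dimension at least $n-1\ge2$. So $S_r$ is a generically smooth complete intersection. It is thus reduced and lies in no hyperplane, which gives (2).

By Bertini's theorem, $\Sing q_{\ell,r}\subset S_r$ for general $\ell$. Assertion (3) now follows from $\dim Z_r\le1$.
\end{proof}

By (1), each statement below also holds with right and left exchanged.

\begin{corollary}\label{cor:irrational}
If $n=3$ and $X_R$ is smooth, then $X$ is irrational.
\end{corollary}
\begin{proof}
We follow \cite{Che} and \cite[Corollary~2.6]{DKZ}. Alexeev's theorem \cite{Ale} concerns smooth threefolds of Picard rank two fibered over $\PP^1$ in normal quartic del Pezzo surfaces. It states that they are irrational unless the topological Euler characteristic is $0$, $-4$, or $-8$.

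Our fibers are normal by Lemma~\ref{lem:fibers}(2). The Lefschetz theorem for the ample bundle $\OO(2,1)^{\oplus2}$ gives $\Pic X_R\simeq\ZZ^2$, see \cite[Theorem~7.1.1]{Laz}. Let $H$ and $F$ be the two hyperplane classes. From $c(X_R)=(1+H)^5(1+F)^2(1+2H+F)^{-2}$ and $H^3=H^2F=4$ we get $c_3=-2H^3-4H^2F=-24$.
\end{proof}

\section{From birational maps to local sprays}
In this section $X$ is an arbitrary irreducible variety of dimension $n\ge1$.

\subsection{The criterion}
A \emph{local rank-one spray} at a point $y_0$ of a smooth variety $Y$ is a morphism $G:N\times\Aff^1\to Y$ with $G(y,0)=y$, where $N$ is a Zariski neighborhood of $y_0$. Its \emph{velocity} is $\partial_tG(y_0,0)$. If such velocities span the tangent space at every point, then $Y$ is algebraically elliptic; see \cite{KZ} and \cite[Lemma~3.2]{DKZ}.

\begin{definition}
A \emph{transitive family} on $X$ is a birational self-map $\Phi(x,a)=(\Phi_a(x),a)$ of $X\times\Aff^m$ such that the map
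\[
 e:X\times\Aff^m\dashrightarrow X\times X,\qquad e(x,a)=(x,\Phi_a(x)),
\]
is dominant. A point $y$ of a variety $Y$ birational to $X$ is \emph{movable} if, for every dense open $U\subset X$, some birational map $Y\dashrightarrow X$ is regular at $y$ and takes $y$ into $U$.
\end{definition}

If a birational map is regular at $y$ and takes $y$ to a movable point, then $y$ is movable.

\begin{theorem}\label{thm:criterion}
Suppose that $X$ has a transitive family. Let $Y$ be a smooth complete variety birational to $X$, all of whose points are movable. Then $Y$ is algebraically elliptic.
\end{theorem}

The sprays will have the form $g^{-1}\Phi_{B(y,t)}^{-1}\Phi_a\,g(y)$. The difficulty is that $g^{-1}$ may be undefined at $g(y_0)$. To overcome it, we prescribe $B$ modulo the square of a denominator of $g^{-1}$. This kind of approximation is modeled on Banecki's argument \cite{Ban}. The auxiliary curves come from Quillen's presentation lemma \cite[\S7]{Qui}, used as in \cite{OP}.

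\subsection{Constructing the sprays}
\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
\emph{Preparing the family.}
We may assume that $X$ is smooth. After restricting $\Phi$ to a general affine subspace of $\Aff^m$, we may also assume that $m=n$. Then $e$ is generically finite. Choose a dense open $\Omega\subset X\times\Aff^n$ on which $\Phi$ is an open immersion and $e$ is a finite \'etale map onto an open set $\Omega^*\subset X\times X$. Let $U$ be a dense affine open subset of the image of $\Omega^*$ under the first projection.

Fix $y_0\in Y$. It has an affine neighborhood $Y_0$ with a birational morphism $g:Y_0\to U$. We embed $Y_0$ as a closed subset of an affine space with coordinates $u_1,\dots,u_\nu$, and write
\[
 g^{-1}=(f_1/f_0,\dots,f_\nu/f_0),\qquad f_j\in\OO(U),\qquad h=f_0\circ g\ne0.
\]
Consider the rational map
\[
 \Gamma:X\times\PP^n\dashrightarrow Y,\qquad \Gamma(z,b)=g^{-1}\Phi_b^{-1}(z).
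\]
Since $Y$ is complete, its indeterminacy locus $I$ has codimension at least two. The same is true of the fiber $I_z\subset\PP^n$ for general $z\in X$.

\emph{A family of curves.}
Let $\pi:Y_0\to\Aff^{n-1}$ be a general linear projection. It is finite on $\{h=0\}$ by Noether normalization, and smooth along its fiber through $y_0$ by Bertini's theorem. The lines $\ker d\pi_{y_0}$ so obtained span $T_{y_0}Y$. It therefore suffices to find a local spray whose velocity spans $\ker d\pi_{y_0}$.

Put $R=\OO_{Y,y_0}$ and $S=\Spec R$. Let $C=S\times_{\Aff^{n-1}}Y_0$, with points written $(y,y')$. The subscheme $D=\{h(y')=0\}$ is finite over $S$. Denote its closed points by $(y_0,y_i)$, $i\ge1$. Choose $z\in X$ so general that $I_z$ has codimension at least two and $(g(y_i),z)\in\Omega^*$ for all $i\ge0$. Then $z=\Phi_a(g(y_0))$ for some $a$ with $(g(y_0),a)\in\Omega$. We define $\zeta:S\to X$ by $\zeta(y)=\Phi_a(g(y))$.

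Let $C^\circ\subset C$ be the open set where $C$ is smooth over $S$ and $(g(y'),\zeta(y))\in\Omega^*$. It contains $D$ and the diagonal, because it contains their closed points. Pulling back $e$ gives a finite \'etale cover of $C^\circ$,
\begin{equation}\label{eq:cover}
 \widetilde C=\{(y,y',b):(g(y'),b)\in\Omega,\ \Phi_b(g(y'))=\zeta(y)\}.
\end{equation}
This is a smooth curve over $S$ with the section $\Delta=\{(y,y,a)\}$. The preimage $\widetilde D$ of $D$ is finite over $S$.

\emph{Choosing a coordinate.}
Let $A$ be the semilocal ring of $\widetilde C$ at the closed points $c_0,\dots,c_k$ of $\Delta\cup\widetilde D$, where $c_0\in\Delta$. Let $J\subset A$ be the ideal of $\Delta$, and put $h'=h(y')$ and $\mathfrak a=(h'J)^2$. Then $A/\mathfrak a$ is a finite $R$-module.

By the Chinese remainder theorem, there is $t\in J$ whose restriction to the closed fiber has pairwise distinct values and nonzero differentials at the $c_i$. Thus $t$ generates the $\CC$-algebra $(A/\mathfrak a)\otimes_R\CC$, of dimension $d$, say. By Nakayama's lemma, $1,t,\dots,t^{d-1}$ generate $A/\mathfrak a$ over $R$. We obtain a monic $P\in R[t]$ of degree $d$, and $p_1,\dots,p_n\in R[t]$ of smaller degree, such that
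\begin{equation}\label{eq:congruence}
 P\equiv0,\qquad (p_1,\dots,p_n)\equiv b\pmod{\mathfrak a}.
\end{equation}
The roots of $P(y_0,\cdot)$ are exactly the numbers $t(c_i)$. The map $(y,t)$ to $S\times\Aff^1$ is \'etale at each $c_i$.

\emph{Defining the spray.}
For $\gamma\in\CC^{n+1}$ set
\[
 B=[1+\gamma_0P:p_1+\gamma_1P:\dots:p_n+\gamma_nP],
\]
homogenized in degree $d$. Suppose that $t\in\PP^1$ is not a root of $P(y_0,\cdot)$; this includes $t=\infty$. The value of the displayed vector at $(y_0,t)$ is then an invertible affine function of $\gamma$. The affine cone over $I_z$, with the origin included, has dimension at most $n-1$. As $t$ varies in a curve, for general $\gamma$ the vector avoids this cone for all such $t$. We fix such a $\gamma$. At the roots the first coordinate equals one, so $B:S\times\PP^1\to\PP^n$ is a morphism. The rational map
\[
 G(y,t)=\Gamma(\zeta(y),B(y,t))
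\]
is regular at every point of $\{y_0\}\times\PP^1$ other than the roots.

\emph{Regularity at the roots.}
Let $O$ be the local ring of $S\times\PP^1$ at $(y_0,t(c_i))$, and let $O'=\OO_{\widetilde C,c_i}$. The extension $O\subset O'$ is faithfully flat. By \eqref{eq:congruence}, $B\equiv b$ modulo $\mathfrak aO'$. Since $\Phi^{-1}$ is regular on $\Phi(\Omega)$, equation \eqref{eq:cover} shows that $\xi=\Phi_B^{-1}(\zeta)$ is an $O$-point of $U$, congruent to $g(y')$ modulo $\mathfrak aO'$. Hence
\[
 f_0(\xi)\in h'(1+h'J^2O'),\qquad f_j(\xi)\in h'\bigl(u_j(y')+h'J^2O'\bigr)\quad(j\ge1).
\]
The ideal $h'J^2O'$ is proper, because $c_i\in\Delta\cup\widetilde D$. So $f_0(\xi)$ is nonzero and divides $f_j(\xi)$ in $O'$, and therefore in $O$. The quotients are the coordinates of $G$. Thus $G$ is regular at $(y_0,t(c_i))$, and
\begin{equation}\label{eq:jet}
 G\equiv y'\pmod{J^2O'}.
\end{equation}

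Now $G$ is regular along the whole closed fiber, hence on $S\times\PP^1$. It extends to $N\times\PP^1$ for a neighborhood $N$ of $y_0$. At $c_0$ the function $t$ generates $J$. So \eqref{eq:jet} gives $G(y,0)=y$, and shows that $\partial_tG(y_0,0)$ is a nonzero tangent vector to the fiber of $\pi$.
\end{proof}

\section{Birational maps attached to two sections}\label{sec:maps}
We return to the quartic $X$ of an admissible matrix.

\subsection{Projection from a section}
Let $s\in S_r$, and let $L$ be a line through $s$ on the quadric $q=q_{\ell,r}$. We call $L$ a \emph{secant} of $S_r$ if it is not tangent to $S_r$ at $s$, that is, if $M(y,s)r\ne0$ for $y\in L\setminus\{s\}$. The row $\ell$ annihilates both $M(y)r$ and $M(y,s)r$. For a secant we therefore have $M(y)r=\lambda M(y,s)r$ with a unique $\lambda$, and
\begin{equation}\label{eq:second}
 L\cap S_r=\{s,x\},\qquad x=2y-\lambda s.
\end{equation}
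Up to a scalar, $\ell$ is the only row annihilating the nonzero vector $M(x,s)r$. Consequently
\begin{equation}\label{eq:smooth}
 \text{each of $s$ and $x$ is smooth on $S_r$ if and only if it is not in $\Sing q$.}
\end{equation}

For a section $\sigma$ of $\varphi_R$, regarded as a map $\PP^1\to\PP^{n+1}$, let
\[
 \cF_\sigma=\{(\ell,r,L):L\text{ is a line on }q_{\ell,r}\text{ through }\sigma(r)\}.
\]
On the dense open subset of $X_R$ where $M(x,\sigma(r))r\ne0$, we define
\begin{equation}\label{eq:alpha}
 \alpha_\sigma(x,r)=(\ell,r,\langle x,\sigma(r)\rangle),\qquad\text{where }\ \ell M(x,\sigma(r))r=0.
\end{equation}
This is an isomorphism onto the open set of secants in $\cF_\sigma$, with inverse given by \eqref{eq:second}. It is the classical passage from an intersection of two quadrics to a quadric bundle; compare \cite{Ale,CTSS} and \cite[Section~6]{DKZ}.

The next lemma collects known facts, see \cite{CTG,CTSS}.

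\begin{lemma}\label{lem:sections}
The generic fiber of $\varphi_R$ is unirational over $K=\CC(\PP^1)$. A section of $\widetilde X_R\to\PP^1$ passes through every point at which this morphism is smooth.
\end{lemma}
\begin{proof}
The generic fiber $V$ is a smooth intersection of two quadrics of dimension at least two. It has a $K$-point by the Tsen--Lang theorem, so it is $K$-unirational by \cite[Proposition~2.3]{CTSS}.

By Hensel's lemma, the second assertion follows from the density of $V(K)$ in $V(K_v)$ for each place $v$. We recall the proof of this density. By \eqref{eq:alpha}, $V$ is birational to a fibration over $\PP^1_K$ whose general fiber is a smooth quadric of positive dimension. Given a general $K_v$-point, approximate its image by a $K$-point of $\PP^1$. The fiber over the latter contains a nearby $K_v$-point, by the implicit function theorem. This fiber is $K$-rational by Tsen's theorem, so its $K$-points are dense in its $K_v$-points.
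\end{proof}

\subsection{Passing to the other fibration}
A section $\tau$ of $\varphi_L$ similarly defines $\cF_\tau$ and $\alpha_\tau:X_L\dashrightarrow\cF_\tau$. The point is that $\cF_\sigma$ and $\cF_\tau$ parametrize lines on the \emph{same} quadrics.

Suppose that $q_{\ell,r}(\sigma(r),\tau(\ell))\ne0$. A line on $q_{\ell,r}$ through $\sigma(r)$ then contains a unique point $z$ orthogonal to $\tau(\ell)$, and the line $\langle z,\tau(\ell)\rangle$ lies on $q_{\ell,r}$ as well. This construction is symmetric in $\sigma$ and $\tau$, so it identifies $\cF_\sigma$ with $\cF_\tau$ over the open set of such $(\ell,r)$. Composing with $\alpha_\tau^{-1}$, we obtain an open immersion $\beta_{\sigma,\tau}$ of a possibly empty open subset of $\cF_\sigma$ into $X_L$. We put
\[
 \theta_{\sigma,\tau}=\beta_{\sigma,\tau}\circ\alpha_\sigma:X_R\dashrightarrow X_L.
\]
This map is birational as soon as the composition is defined somewhere.

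\begin{definition}
A point $p=(\ell,r,L)$ of $\cF_\sigma$ is \emph{favorable} if
\[
 \sigma(r)\notin\Sing q_{\ell,r},\qquad L\not\subset S'_\ell,\qquad L\cap S'_\ell\cap\Sing q_{\ell,r}=\varnothing.
\]
\end{definition}

\begin{lemma}\label{lem:favorable}
Let $p=(\ell,r,L)$ be favorable. There is a nonempty open set $W$ of smooth points of $S'_\ell$ with the following properties.
\begin{enumerate}
\item If $\tau(\ell)\in W$, then $\beta_{\sigma,\tau}$ is defined at $p$ and takes $p$ to a smooth point of $S'_\ell$.
\item If $S'_\ell$ is smooth, the map $W\to S'_\ell$, $\tau(\ell)\mapsto\beta_{\sigma,\tau}(p)$, is dominant.
\end{enumerate}
Every point of $W$ equals $\tau(\ell)$ for some section $\tau$.
\end{lemma}
\begin{proof}
Write $q=q_{\ell,r}$ and $s=\sigma(r)$. For a point $s'$ of the quadric with $q(s,s')\ne0$, let $z(s')$ be the point of $L$ orthogonal to $s'$. We first show that the open set
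\[
 W_0=\{s'\in S'_\ell:q(s,s')\ne0,\ z(s')\notin S'_\ell\}
\]
is nonempty. Choose $z\in L\setminus S'_\ell$ with $z\ne s$, taking the point of $L\cap\Sing q$ if there is one. The form $q(s,\cdot)$ is nonzero on $z^\perp$. Indeed, either $z^\perp$ is the whole space, or $L$ misses $\Sing q$ and the forms $q(s,\cdot)$, $q(z,\cdot)$ are independent. Pick $v\in z^\perp$ with $q(s,v)=1$. After adding a multiple of $s$, we may assume that $q(v)=0$. The line $\langle z,v\rangle$ lies on $q$, so it meets $S'_\ell$. An intersection point differs from $z$ and hence belongs to $W_0$.

On the part of the quadric where $q(s,\cdot)\ne0$, the fibers of the linear projection from $L$ are the lines $\langle z(s'),s'\rangle$ with $z(s')$ removed. For $s'\in W_0$ such a line is not contained in $S'_\ell$. The projection is thus quasi-finite on $W_0$. As $W_0$ is reduced, the projection is unramified on a dense open subset $W\subset W_0$.

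For $s'\in W$, the line $\langle z(s'),s'\rangle$ is therefore a secant of $S'_\ell$. Its other intersection point $x'$ differs from $z(s')$, so $q(s,x')\ne0$. By \eqref{eq:smooth}, both $s'$ and $x'$ are smooth on $S'_\ell$. If $\tau(\ell)=s'$, then $\beta_{\sigma,\tau}(p)=(x',\ell)$, which proves (1).

The map $s'\mapsto x'$ commutes with the projection from $L$, so it is quasi-finite. A smooth $S'_\ell$ is irreducible, and (2) follows. The last assertion is Lemma~\ref{lem:sections}.
\end{proof}

\section{Moving a point to general position}\label{sec:moving}
\subsection{Smooth points}
\begin{lemma}\label{lem:smoothfiber}
Let $x$ be a smooth point of $S_r$. For general $\ell$ there is a section $\sigma$ such that $M(x,\sigma(r))r\ne0$ and $\alpha_\sigma(x,r)$ is a favorable point over $(\ell,r)$. Consequently $(x,r)$ is movable.
\end{lemma}
\begin{proof}
For general $\ell$, the fiber $S'_\ell$ is smooth and $q=q_{\ell,r}$ has at most one singular point, by Lemma~\ref{lem:fibers}. The lines on $q$ through $x$ form a quadric of rank at least $n-1\ge2$ in $\PP(x^\perp/x)\simeq\PP^{n-1}$. Some component of this quadric is not contained in the hyperplane of lines tangent to $S_r$ at $x$. Let $L$ be a general line in that component.

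Then $L$ is a secant of $S_r$ and misses $\Sing q$. The lines in the component sweep out a variety of dimension $n-1$ and degree at most two, whereas $S'_\ell$ is irreducible of dimension $n-1$ and degree four. Hence $L\not\subset S'_\ell$. The second point of $L\cap S_r$ is smooth by \eqref{eq:smooth}, and any section $\sigma$ through it has the required property.

By Lemma~\ref{lem:favorable}(2), the points $\theta_{\sigma,\tau}(x,r)$ are dense in $S'_\ell$ as $\tau$ varies. Letting $\ell$ vary too, we obtain a dense subset of $X_L$.
\end{proof}

\begin{corollary}\label{cor:test}
Let $y\in\widetilde X_R$. If, for some $\sigma$, the rational map $\alpha_\sigma:\widetilde X_R\dashrightarrow\cF_\sigma$ is regular at $y$ and $\alpha_\sigma(y)$ is favorable, then $y$ is movable.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:favorable}(1), some $\theta_{\sigma,\tau}$ is regular at $y$ and takes it to a smooth point of a left fiber. That point is movable by Lemma~\ref{lem:smoothfiber}.
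\end{proof}

\begin{lemma}\label{lem:smoothpoint}
Every smooth point $(x,r)$ of $X_R$ is movable.
\end{lemma}
\begin{proof}
We may assume that $x\in\Sing q_{\ell,r}$ for some $\ell$. Since \eqref{eq:sing} has no solution over $(x,r)$, we have $x\notin S'_\ell$. For the same reason $M(x,\cdot)r\ne0$; otherwise any row annihilating $M(x)$ would give a solution.

By Lemma~\ref{lem:fibers}(2), there is a smooth point $s\in S_r$ with $M(x,s)r\ne0$. For a section $\sigma$ through $s$, we have $\alpha_\sigma(x,r)=(\ell,r,\langle x,s\rangle)$. The line $\langle x,s\rangle$ meets $\Sing q_{\ell,r}$ only at $x$, and $x\notin S'_\ell$. So this point is favorable, and Corollary~\ref{cor:test} applies.
\end{proof}

\subsection{Points over a node}
\begin{notation}
Fix a node of $X_R$, regarded as a point $o\in X$. We choose coordinates with $o=(1,0,\dots,0)$ and put $T=\{x_0=0\}\subset\CC^{n+2}$. After row and column operations,
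\[
 M=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad M(o)=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\]
The kernels of $M(o)$ are $r_0=(0,1)^T$ and $\ell_0=(0,1)$. Thus $o\notin S'_\ell$ for $\ell\ne\ell_0$. Since $X$ is singular at $o$, the form $d$ does not involve $x_0$. Write $b=x_0b_1+b_2$ and $c=x_0c_1+c_2$, with $b_i,c_i$ of degree $i$ on $T$. The tangent cone of $X$ at $o$ is given by the nondegenerate form
\[
 \kappa=d-b_1c_1.
\]
Near $o$ we have $\varphi_R=[-b/a:1]$ and $\varphi_L=[-c/a:1]$, with differentials $-b_1$ and $-c_1$ at $o$.
\end{notation}

\begin{lemma}\label{lem:node}
Every point $y_0$ of $\widetilde X_R$ over $o$ is movable.
\end{lemma}
\begin{proof}
Let $h$ be a local equation of the exceptional divisor at $y_0$. The map to $X$ has the form $x(y)=o+h(y)v(y)$ with $v(y)\in T$. The vector $v=v(y_0)$ is nonzero, and $\kappa(v)=0$. We write $r(y)=(\rho(y),1)^T$ for the right kernel, so that $\rho\equiv-hb_1(v(y))\pmod{h^2}$.

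\emph{Case 1: the form $b_1$ is zero.}
Then $o\in\Sing q_{\ell,r_0}$ for all $\ell$, and $d=\kappa$. Choose a smooth point $s\in S_{r_0}$ with $d(v,s)\ne0$, and a section $\sigma$ through it. Since $r(y)\equiv r_0\pmod{h^2}$, we have
\[
 M(x,\sigma(r))r\equiv h\,M(v(y),s)r_0\pmod{h^2}.
\]
The second entry of $M(v,s)r_0$ is $d(v,s)\ne0$. Dividing by $h$ in \eqref{eq:alpha}, we see that $\alpha_\sigma$ is regular at $y_0$, with value $(\ell_1,r_0,\langle o,s\rangle)$ and $\ell_1\ne\ell_0$. The line meets $\Sing q_{\ell_1,r_0}$ only at $o$, and $o\notin S'_{\ell_1}$. So this value is favorable, and Corollary~\ref{cor:test} applies.

\emph{Case 2: $b_1(v)\ne0$.}
Here we use a section through the node. Normalize $b_1(v)=1$. The form $\kappa(v,\cdot)$ is nonzero and vanishes at $v$, so it is not proportional to $b_1$. For general $[k]\in\PP(\ker b_1)$, both $\kappa(k)$ and $\kappa(v,k)$ are therefore nonzero. We scale $k$ so that $w=v-k$ satisfies $\kappa(w)=0$.

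Since $b_1(w)=1$, the morphism $\widetilde X_R\to\PP^1$ is smooth at the point $[w]$ of the exceptional divisor. Lemma~\ref{lem:sections} gives a section through $[w]$. In the chart $x_0=1$ it reads $\sigma=o-\rho w+O(\rho^2)$. Hence
\[
 x(y)-\sigma(r(y))=h\,k(y),\qquad k(y_0)=v-w=k,
\]
with $k(y)$ regular. As $M(x)r=M(\sigma(r))r=0$, it follows that
\[
 -2M(x,\sigma(r))r=h^2M(k(y))r.
\]
The second entry of $M(k)r_0$ is $d(k)=\kappa(k)\ne0$. Thus $\alpha_\sigma$ is regular at $y_0$, with value $(\ell_1,r_0,\langle o,k\rangle)$ and $\ell_1\ne\ell_0$.

We check that this value is favorable. The form $q_{\ell_1,r_0}(o,\cdot)$ is a nonzero multiple of $b_1$, and $o\notin S'_{\ell_1}$. This gives the first two conditions. For the third, consider
\[
 \Lambda=\bigcup_{\ell\ne\ell_0}\bigl(S'_\ell\cap\Sing q_{\ell,r_0}\bigr).
\]
By Lemma~\ref{lem:fibers}, each term has dimension at most one, being contained in $\Sing S'_\ell$, and all but finitely many terms have at most one point. So $\dim\Lambda\le1$, and $o\notin\Lambda$. Since $\dim\PP(\ker b_1)=n-1\ge2$, the line $\langle o,k\rangle$ misses $\Lambda$ for general $k$.

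\emph{Case 3: the remaining points.}
The first two cases also apply with $c_1$ in place of $b_1$, because $\widetilde X_R$ and $\widetilde X_L$ agree over a neighborhood of $o$. We may thus assume that $b_1$ and $c_1$ are nonzero and vanish at $v$. Then $d(v,\cdot)=\kappa(v,\cdot)\ne0$.

Since $\kappa$ has rank at least four, $d$ has rank at least two and is divisible by neither $b_1$ nor $c_1$. So the cone $\{d=0\}$ spans $T$, and neither linear form vanishes on a component of it. We can therefore choose first $s$ and then $s'$ on this cone with
\[
 b_1(s)\ne0,\qquad d(v,s)\ne0,\qquad c_1(s')\ne0,\qquad d(s,s')\ne0.
\]
Adding multiples of $o$, we arrange that $b(s)=c(s')=0$. Then $s\in S_{r_0}$ and $s'\in S'_{\ell_0}$. The lines $\langle o,s\rangle$ and $\langle o,s'\rangle$ lie on $q_{\ell_0,r_0}=d$ and are secants of these fibers. By \eqref{eq:smooth} and Lemma~\ref{lem:sections}, there are sections $\sigma$ through $s$ and $\tau$ through $s'$.

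The three steps of $\theta=\theta_{\sigma,\tau}$ are local isomorphisms along
\[
 o\longmapsto\langle o,s\rangle\longmapsto\langle o,s'\rangle\longmapsto o.
\]
So $\theta$ is an automorphism of the germ $(X,o)$. It lifts to the blow-up and takes $y_0$ to $[d\theta_o(v)]$. By \eqref{eq:alpha}, $\varphi_L\circ\theta$ is the row annihilating $M(x,\sigma(r))r$. At $o$ this vector equals $(b_1(s)/2,0)^T$. Since $d\varphi_R(v)=0$, the derivative of its second entry in the direction $v$ is $d(v,s)\ne0$. Hence $c_1(d\theta_o(v))\ne0$, and $\theta(y_0)$ is movable by the left version of Case~2.
\end{proof}

\section{Ellipticity of the resolutions}\label{sec:end}
\begin{proposition}\label{prop:transitive}
The quartic $X$ has a transitive family.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:sections}, there are dominant rational maps from $\Aff^k\times\PP^1$ to $X_R$ and to $X_L$ over $\PP^1$. We view them as families of sections $\sigma_a$ and $\tau_b$, with $a,b\in\Aff^k$.

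Let $(x,r)\in X_R$ be general. Then $S_r$ is smooth and $a\mapsto\sigma_a(r)$ dominates it. The point $\alpha_\sigma(x,r)$ depends only on $s=\sigma(r)$, and being favorable is an open condition on $s$. By Lemma~\ref{lem:smoothfiber}, this condition is nonempty and the coordinate $\ell$ is a nonconstant function of $s$. So for general $a$ the point $\alpha_{\sigma_a}(x,r)$ is favorable and has general $\ell$. In particular, $S'_\ell$ is smooth and $b\mapsto\tau_b(\ell)$ dominates it.

By Lemma~\ref{lem:favorable}, the map $(a,b)\mapsto\theta_{\sigma_a,\tau_b}(x,r)$ is generically defined and dominates $X_L$. The formulas for $\theta_{\sigma_a,\tau_b}$ and its inverse are rational in $(a,b)$. Identifying $X_R$ and $X_L$ birationally with $X$, we obtain a transitive family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:smoothpoint} and~\ref{lem:node}, all points of $\widetilde X_R$ and $\widetilde X_L$ are movable. Hence so are all points of a variety $Y$ as in (2). Proposition~\ref{prop:transitive} and Theorem~\ref{thm:criterion} show that $Y$ is elliptic. Assertion (1) is a special case, and (3) is Corollary~\ref{cor:irrational}.
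\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $M$ be the matrix with rows $(P_i,Q_i)$. A point $x$ with $M(x)=0$ is singular on $X$, hence a node. The quadratic part of $\det M$ at $x$ has rank four, so the four entries of $M$ have independent differentials there. By B\'ezout's theorem there are exactly sixteen such points. Over each of them, $X_R$ and $X_L$ are the two small resolutions, and both are dominated by the blow-up of the node. Elsewhere $X_R\simeq X$. Thus $M$ is admissible and $Z\dashrightarrow\widetilde X_R$ is a morphism. The first assertion follows from Theorem~\ref{thm:main}(2).

If there are no further nodes, then $X_R$ is smooth and $X$ is irrational. Every small resolution is then the complete variety obtained by choosing $X_R$ or $X_L$ over each node and gluing along the smooth locus of $X$. Theorem~\ref{thm:main}(2) applies to it.
\end{proof}

\end{document}
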